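\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\psum}{\sideset{}{'}\sum}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Special values of lattice sums with\\ real quadratic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a real quadratic field. Consider a series
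$\sum_{x\in\Z^n} f(x)/(\ell_1(x)\cdots\ell_k(x))$, where the $\ell_j$ are linear
forms over $K$ and $f$ is a product of trigonometric functions of $\pi$ times
such forms. We prove that, whenever the series converges absolutely, its value
lies in $\pi^kK$. Rational forms give the series in Witten's volume formulas, and
the simplest irrational cases are the series of Lerch, Berndt and Straub. As a
consequence, we extend the algebraicity of $\zeta_K(2m)/\pi^{4m}$ to zeta values
over $K$ of root systems of any rank, including $H_3$ and $H_4$. The proof
exhibits each series as the limit of a linear recurrence sequence.
\end{abstract}

\section{Introduction}

In 1904, Lerch \cite{lerch} announced that the series
$\sum_{m\geq1}\cot(\pi m\rho)/m^s$, with $s$ odd, can be summed in closed form
when $\rho$ is a real quadratic irrationality. For the golden ratio $\varphi$
one has
\begin{equation}
  \sum_{m=1}^\infty\frac{\cot(\pi m\varphi)}{m^3}=-\frac{\pi^3}{45\sqrt5}.
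  \label{eq:lerch}
\end{equation}
Proofs and explicit formulas are due to Berndt \cite{berndt} and Arakawa
\cite{arakawa}. The analogue for the secant was conjectured by Lal\'in, Rodrigue
and Rogers \cite{lrr}, and proved by Charollois and Greenberg \cite{cg} and by
Berndt and Straub \cite{bs}. Straub \cite{straub} then replaced the cotangent by
any product of trigonometric functions of $\pi m\rho$, and showed that the value
lies in $\pi^s\Q(\rho)$ if $s$ has the right parity. He asked whether products
with several different frequencies can be evaluated as well. Behind all these
results is one mechanism: the series obeys a modular transformation law in
$\rho$, and $\rho$ is fixed by a hyperbolic matrix.

The partial fraction expansion of the cotangent turns \eqref{eq:lerch} into the
first of the two identities
\begin{equation}
  \psum_{m,n\in\Z}\frac1{m^2(n^2+mn-m^2)}=\frac{4\pi^4}{225},\qquad
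  \psum_{m,n\in\Z}\frac1{m^2n^2(m+n)^2}=\frac{2\pi^6}{945}.
  \label{eq:two}
\end{equation}
Throughout, a prime on a sum means that terms with vanishing denominator are left
out. Both denominators in \eqref{eq:two} are products of linear forms. In the
second sum the forms are rational, and such sums are understood in any number of
variables: with $k$ forms, the value lies in $\pi^k\Q$. Cases of this go back to
Euler and Mordell \cite{mordell}. For root systems it follows from Witten's
formula for volumes of moduli spaces \cite{witten,zagier}. General treatments
were given by Szenes \cite{szenes} and by Gunnells and Sczech \cite{gs}; see also
\cite{bv,kmt}. They depend on the fact that a rational form maps $\Z^n$ to a
discrete group.

Thus one theory allows irrational forms on a lattice of rank two, and the other
allows any rank but only rational forms. The purpose of this paper is to lift
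both restrictions at once.

Fix a real quadratic field $K\subset\R$. A \emph{$K$-form} is a linear form on
$\R^n$ with coefficients in $K$. Consider the functions $\sin(\pi\lambda(x))$ and
$\cos(\pi\lambda(x))$, where $\lambda$ runs through all $K$-forms. A
\emph{trigonometric function over $K$} is a quotient $f=g/h$, where $g$ is a
polynomial in these functions with coefficients in $K$, and $h$ is a (possibly
empty) product of them. This covers all products of sines, cosines, tangents,
cotangents, secants and cosecants, each with its own argument.

\begin{theorem}\label{thm:main}
Let $\ell_1,\dots,\ell_k$ be $K$-forms on $\R^n$, let $P\in K[x_1,\dots,x_n]$ be
homogeneous of degree $d$, and let $f$ be a trigonometric function over $K$. Then
\begin{equation}
  \psum_{x\in\Z^n}\frac{P(x)f(x)}{\ell_1(x)\cdots\ell_k(x)}\in\pi^{k-d}K,
  \label{eq:main}
\end{equation}
provided that the series converges absolutely.
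\end{theorem}

Here the zeros of $h$ are omitted along with those of the $\ell_j$. Nothing is
assumed beyond convergence. In particular, the hyperplanes $\ell_j=0$ need not be
preserved by any integer matrix of infinite order, so that there is in general no
counterpart to the hyperbolic matrix used for \eqref{eq:lerch}. No parity
condition appears because the odd part of the summand contributes zero.

A third classical family of evaluations consists of the values $\zeta_K(2m)$ of
the Dedekind zeta function, which are algebraic multiples of $\pi^{4m}$ by the
Siegel--Klingen theorem \cite{klingen}. Theorem~\ref{thm:main} implies that this
persists for multiple zeta values of Witten's type. Let $\OO$ be the ring of
integers of $K$, let $\Nm$ be the norm, and let $U$ be the group of totally
positive units, acting on $\OO^r$ by scalar multiplication.

\begin{theorem}\label{thm:witten}
Let $\ell_1,\dots,\ell_k$ be nonzero linear forms on $K^r$, with $k\geq1$, and
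let $s_1,\dots,s_k$ be positive integers with sum $s$. Then
\begin{equation}
  \psum_{x\in\OO^r/U}\ \prod_{j=1}^k\frac1{\Nm(\ell_j(x))^{s_j}}\in\pi^{2s}K,
  \label{eq:witten}
\end{equation}
provided that the series converges absolutely. It does so if all $s_j\geq2$ and
the coefficient vectors of the $\ell_j$ are the positive roots of an irreducible
root system, written in the basis of simple roots.
\end{theorem}

Every irreducible crystallographic root system is allowed, for every $K$. Type
$A_1$ gives partial zeta values of $K$, and type $A_2$ gives
\begin{equation}
  \psum_{(x,y)\in\OO^2/U}\frac1{\Nm(x)^a\Nm(y)^b\Nm(x+y)^c}\in\pi^{2(a+b+c)}K
  \qquad(a,b,c\geq2).
  \label{eq:tornheim}
\end{equation}
For $K=\Q(\sqrt5)$ we may also take the noncrystallographic systems $I_2(5)$,
$H_3$ and $H_4$. Differently defined multiple zeta values over number fields have
been studied by Horozov \cite{horozov} and Ai \cite{ai}. As far as we know,
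already \eqref{eq:tornheim} is new.

The proof of Theorem~\ref{thm:main}, given in Section~\ref{sec:eval}, uses no
modular transformations. We damp the terms with $|x|>T$ and those with some
$|\ell_j(x)|<1/T$. For a suitable damping factor, Poisson summation turns the
series into a finite count of lattice points, with polynomial weights, in
polytopes defined over $K$. When $T$ runs through the powers of a unit, these
counts satisfy a linear recurrence over $K$. If such a sequence converges, its
limit lies in $K$.

The recurrence, which we derive in Section~\ref{sec:rec}, rests on known ideas.
The role of units in counting lattice points in triangles of quadratic slope goes
back to Hecke \cite{hecke}. Hieronymi \cite{hieronymi} and Hieronymi, Nguyen and
Pak \cite{hnp} showed that linear inequalities over $K$ are recognized by finite
automata, and it is standard that automata lead to linear recurrences \cite{crs}.
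We give a direct proof of the weighted version that we need. The link between
lattice sums and splines is likewise familiar in the rational case \cite{bv}.

Convergence in the following examples is checked in Section~\ref{sec:conv}.

\begin{example}\label{eg:trig}
Let $\tau_1,\tau_2,\ldots$ be irrational elements of $K$. The case $n=1$ of
Theorem~\ref{thm:main} contains the first assertion of
\cite[Theorem~1.1]{straub}. It also answers Straub's question when the
frequencies lie in a common real quadratic field:
\[
  \sum_{m=1}^\infty\frac{\cot(\pi m\tau_1)\cdots\cot(\pi m\tau_r)}{m^s}\in\pi^sK
  \qquad(s>r,\ s\equiv r\bmod 2).
\]
The main content of the theorem, however, is in several variables. For instance,
\[
  \psum_{m,n\in\Z}
  \frac{\cot(\pi m\tau_1)\cot(\pi n\tau_2)\sec(\pi(m+n)\tau_3)}{m^an^b(m+n)^c}
  \in\pi^{a+b+c}K\qquad(a,b,c\geq2).
\]
Similarly, summing over $m_1+\dots+m_p=0$, we find that for odd $s\geq3$ and
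every integer $p\geq2$,
\[
  \int_0^1\Biggl(\sum_{m=1}^\infty
  \frac{\cot(\pi m\tau_1)\cos(2\pi mt)}{m^s}\Biggr)^{p}dt\in\pi^{ps}K .
\]
\end{example}

\begin{example}\label{eg:generic}
For any $k\geq3n-1$ distinct elements $\theta_1,\dots,\theta_k$ of $K$,
\[
  \psum_{x\in\Z^n}\ \prod_{j=1}^k
  \frac1{x_1+\theta_jx_2+\dots+\theta_j^{n-1}x_n}\in\pi^kK .
\]
\end{example}

\begin{remark}\label{rk:scope}
No nonreal number field can take the place of $K$. Indeed, for nonreal $\tau$,
the sums of $(m+n\tau)^{-4}$ and $(m+n\tau)^{-6}$ over $\Z^2\setminus\{0\}$
cannot be algebraic multiples of $\pi^4$ and $\pi^6$ simultaneously. Otherwise
the lattice $\pi(\Z+\Z\tau)$ would have algebraic invariants, contrary to
Schneider's theorem \cite{schneider} that $\omega/\pi$ is transcendental for each
nonzero element $\omega$ of such a lattice. We do not settle the case of real
fields of degree at least three. Nor do we recover the finer statement, known for
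several of the classical series, that the algebraic factor has rational square.
Section~\ref{sec:concl} returns to both points.
\end{remark}

\section{Convergence}\label{sec:conv}

We write $\alpha'$ for the conjugate of $\alpha\in K$, and $\eps>1$ for the
generator of $U$. Then $\eps'=1/\eps$. Since $\eps+1/\eps$ is an integer greater
than $2$, we have $\eps>2$.

If $\ell$ is a $K$-form, the rational numbers $\ell(x)\ell(x)'$ with $x\in\Z^n$
have a common denominator, and $|\ell(x)'|\ll|x|$. This gives Liouville's bound
\begin{equation}
  |\ell(x)|\gg1/|x|\qquad(x\in\Z^n,\ \ell(x)\neq0).
  \label{eq:liouville}
\end{equation}
The following three criteria cover Example~\ref{eg:trig},
Example~\ref{eg:generic} and the last sentence of Theorem~\ref{thm:witten}, in
that order.

\begin{lemma}\label{lem:conv:trig}
Let $\ell_1,\dots,\ell_k$ be linear forms with integer coefficients which span
the dual of $\R^n$. Let $f_j(m)$ be a product of $a_j\geq1$ tangents, cotangents,
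secants or cosecants, each evaluated at $\pi m\tau$ for some
$\tau\in K\setminus\Q$. If $s_j\geq a_j+1$ for all $j$, then
\[
  \psum_{x\in\Z^n}\ \prod_{j=1}^k\frac{|f_j(\ell_j(x))|}{|\ell_j(x)|^{s_j}}<\infty .
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the distance to the nearest integer. Each factor of $f_j(m)$
is $O(\|2m\tau\|^{-1})$, so $|f_j(m)|\ll\sum_\tau\|2m\tau\|^{-a_j}$, the sum being
over the frequencies in $f_j$. By \eqref{eq:liouville}, the points $2m\tau$ with
$0\leq m\leq L$ have mutual distances $\gg1/L$ in $\R/\Z$. Hence
\[
  \sum_{m=1}^L|f_j(m)|\ll\sum_{q=1}^L(L/q)^{a_j}\ll L^{a_j}\log(2L).
\]
Summing over dyadic ranges gives $\sum_{m\neq0}|f_j(m)|/|m|^{s_j}<\infty$. Now
choose $n$ independent forms among the $\ell_j$. They map $\Z^n$ injectively to
$\Z^n$, and the factors belonging to the other forms are bounded. The series is
therefore majorized by a constant times a product of $n$ convergent series.
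\end{proof}

\begin{lemma}\label{lem:conv:generic}
Suppose that $f=1$, that $k-d\geq3n-1$, and that any $n$ of the $K$-forms
$\ell_j$ are linearly independent. Then \eqref{eq:main} converges absolutely.
\end{lemma}

\begin{proof}
There is $c>0$ such that, for each $x$, at most $n-1$ of the forms satisfy
$|\ell_j(x)|<c|x|$. Applying \eqref{eq:liouville} to these, we see that the
general term is $\ll|x|^{d+(n-1)-(k-n+1)}\leq|x|^{-n-1}$.
\end{proof}

\begin{lemma}\label{lem:conv:roots}
If the $\ell_j$ are given by the positive roots of an irreducible root system and
all $s_j\geq2$, then \eqref{eq:witten} converges absolutely.
\end{lemma}

\begin{proof}
The simple roots give the forms $x_1,\dots,x_r$. The Coxeter graph is a tree on
$\{1,\dots,r\}$, and for each of its edges $\{p,q\}$ there is a positive root
giving a form $ax_p+bx_q$ with $ab\neq0$. Rescale all forms to have coefficients
in $\OO$. The norms in \eqref{eq:witten} are then nonzero integers. We may thus
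discard all forms but those just named, and lower the exponents to $2$.

For nonzero $u,v\in\OO$, the integer
\[
  \Nm(u+\eps^mv)=\Nm(u)+\Nm(v)+u'v\,\eps^m+uv'\eps^{-m}
\]
takes any given value for at most two $m\in\Z$. Put
$Z=\sum'_{v\in\OO/U}\Nm(v)^{-2}$, which is at most $4\zeta_K(2)$. Splitting $\OO$
into orbits of $U$, we obtain
\[
  \psum_{x_q\in\OO}\frac1{\Nm(x_q)^2\Nm(ax_p+bx_q)^2}\leq4\zeta(2)Z
\]
for every $x_p\neq0$. In \eqref{eq:witten}, let $x_1$ run through representatives
of $(\OO\setminus\{0\})/U$ and the other coordinates through $\OO$. Sum over the
coordinate of a leaf $q\neq1$, remove that leaf, and repeat. This bounds the
series by $(4\zeta(2))^{r-1}Z^r$.
\end{proof}

\section{Background on piecewise polynomials}\label{sec:bg}

A \emph{$K$-polyhedron} in $\R^m$ is a set defined by finitely many conditions
$L>0$ or $L\geq0$, where each $L$ is a polynomial over $K$ of degree at most one.
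A function on $\R^m$ is \emph{piecewise polynomial over $K$} if it is a finite
sum of terms $p\cdot\one_\Pi$, with $p$ a polynomial over $K$ and $\one_\Pi$ the
indicator function of a $K$-polyhedron. These functions are defined at every
point, not just almost everywhere. They form a $K$-algebra and are stable under
affine substitutions over $K$. They are also stable under integration.

\begin{lemma}\label{lem:int}
Let $\Psi(v,z)$ be piecewise polynomial over $K$ on $\R^k\times\R^m$, with
bounded support in $v$ for each fixed $z$. Then $\int_{\R^k}\Psi(v,z)\,dv$ is
piecewise polynomial over $K$ on $\R^m$.
\end{lemma}

\begin{proof}
Integrating one coordinate at a time, we may assume $k=1$. Each condition
occurring in $\Psi$ either does not involve $v$, or compares $v$ with one of
finitely many affine functions $b_j(z)$ over $K$. Partition $\R^m$ into finitely
many $K$-polyhedra, on each of which the conditions of the first kind have
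constant truth value and every difference $b_i-b_j$ has constant sign $1$, $0$
or $-1$.

On one such polyhedron, discard repetitions and renumber so that
$b_1(z)<\dots<b_q(z)$. On the unbounded intervals cut out by these points, $\Psi$
is a polynomial in $v$ with bounded support, and so vanishes. For
$b_j(z)<v<b_{j+1}(z)$ it equals $\partial p_j/\partial v$ for a fixed polynomial
$p_j(v,z)$ over $K$. The integral is
$\sum_{j<q}\bigl(p_j(b_{j+1}(z),z)-p_j(b_j(z),z)\bigr)$, a polynomial in $z$
over $K$.
\end{proof}

Write $e(u)=e^{2\pi iu}$. The tent function $\Lambda(v)=\max(1-|v|,0)$ has Fourier
transform
\[
  \kappa(u)=\int_\R\Lambda(v)e(-uv)\,dv=\Bigl(\frac{\sin\pi u}{\pi u}\Bigr)^2 .
\]
We have $0\leq\kappa\leq1$ and $\kappa(0)=1$, and both $\kappa$ and its derivative
are $O(u^{-2})$ at infinity. Put $w(v)=\frac12\sgn(v)\Lambda(v)^2$. For an
integer $M\geq1$, let $B$ be the convolution of $M$ copies of $\Lambda$. This
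spline has Fourier transform $\kappa^M$, is of class $C^{2M-2}$ and is supported
on $[-M,M]$. Between consecutive integers it is a polynomial with rational
coefficients.

\begin{lemma}\label{lem:fourier}
Let $T>0$, let $u,\theta\in\R$, and let $0\leq a\leq2M-2$. Then
\begin{gather}
  \int_\R w(v/T)\,e(-uv)\,dv=
  \begin{cases}
    \dfrac{1-\kappa(Tu)}{2\pi iu}&\text{if }u\neq0,\\[1ex]
    0&\text{if }u=0,
  \end{cases}\label{eq:w}\\
  \sum_{m\in\Z}(2\pi im)^a\kappa(m/T)^Me(m\theta)
  =T^{a+1}\sum_{y\in\Z}B^{(a)}\bigl(T(y+\theta)\bigr).\label{eq:poisson}
\end{gather}
\end{lemma}

\begin{proof}
The function $w$ is odd, jumps by $1$ at the origin, and has derivative $-\Lambda$
elsewhere. Integration by parts gives \eqref{eq:w} for $T=1$, and the general
case follows by scaling. The right-hand side of \eqref{eq:poisson} is a
continuous periodic function of $\theta$. Its Fourier coefficients are
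$(2\pi im)^a\kappa(m/T)^M=O(m^{-2})$, so it is the sum of its Fourier series.
\end{proof}

We need to know that the functions in \eqref{eq:w} and \eqref{eq:poisson} are
piecewise polynomial in $T$ and $1/T$ as well. Let $S$ be a further variable, let
$p_{a,b}$ be the polynomial which agrees with $B^{(a)}$ on $[b,b+1]$, and set
\begin{align*}
  W(v,T,S)&=\tfrac12(1-Sv)^2\,\one_{0<v<T}-\tfrac12(1+Sv)^2\,\one_{-T<v<0},\\
  G_a(\theta,T,S)&=T^{a+1}\sum_{b=-M}^{M-1}p_{a,b}(T\theta)\,
  \one_{bS\leq\theta<(b+1)S}.
\end{align*}
All the inequalities here are linear, so $W$ and $G_a$ are piecewise polynomial
over $K$ on $\R^3$. For $T>0$,
\begin{equation}
  W(v,T,1/T)=w(v/T),\qquad G_a(\theta,T,1/T)=T^{a+1}B^{(a)}(T\theta).
  \label{eq:WG}
\end{equation}

\section{Lattice points and linear recurrences}\label{sec:rec}

This section contains the only step in the proof of Theorem~\ref{thm:main} which
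requires $K$ to be quadratic.

\begin{theorem}\label{thm:rec}
Let $\Psi$ be piecewise polynomial over $K$ on $\R^n\times\R^2$. Suppose that, for
each integer $N\geq0$, the sum
\[
  c_N=\sum_{y\in\Z^n}\Psi(y,\eps^N,\eps^{-N})
\]
has only finitely many nonzero terms. Then $\sum_{N\geq0}c_Nt^N\in K(t)$.
\end{theorem}

For example, the number of integers in $[0,\eps^N]$ is $\eps^N+\eps^{-N}$. The
theorem applies equally to the number of lattice points in $\eps^N\Pi$ for any
bounded $K$-polyhedron $\Pi$.

\begin{proof}
Let $R=\Z[\eps]=\Z+\Z\eps$. This ring contains $1/\eps$ and is stable under
conjugation, and every element of $K$ has a positive integer multiple in $R$. We
shall use repeatedly that only finitely many $\alpha\in R$ have both $|\alpha|$
and $|\alpha'|$ below a given bound. The symbol $\succ$ stands for either $>$ or
$\geq$.

\medskip
\emph{Step 1: a self-similar copy of the lattice.} Let
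$X=\{\xi\in R:0\leq\xi'<1\}$. For each $y\in\Z$ there is exactly one $b\in\Z$ with
$\xi=b+y\eps\in X$. Hence
\begin{equation}
  \xi\longmapsto y=\frac{\xi-\xi'}{\eps-\eps'}
  \label{eq:bij}
\end{equation}
is a bijection from $X$ to $\Z$. Put
\[
  Y_N=X^n\times\{\eps^N\},\qquad Y=\bigcup_{N\geq0}Y_N\subset R^{n+1}.
\]
For every $z\in Y$, the conjugate vector $z'$ lies in $[0,1]^{n+1}$. For
$z=(\xi_1,\dots,\xi_n,T)\in Y$ define $F(z)=\Psi(y_1,\dots,y_n,T,T')$, where $y_j$
corresponds to $\xi_j$ under \eqref{eq:bij}. Then $c_N=\sum_{z\in Y_N}F(z)$.

The polynomials occurring in $\Psi$ become polynomials over $K$ in $(z,z')$, say
of degree at most $D$. After multiplication by a positive integer, each condition
occurring in $\Psi$ takes the form
\begin{equation}
  A_1(z)+A_2(z)'+\gamma\succ0,
  \label{eq:mixed}
\end{equation}
where $A_1,A_2$ are linear forms with coefficients in $R$, and $\gamma\in R$.

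Each $\xi\in X$ can be written uniquely as $\xi=\eps(\eta+b)$ with $\eta\in X$ and
$b\in\Z$. Indeed, $\eta'=\eps\xi'-b$, so that $b=\lfloor\eps\xi'\rfloor$; in
particular $0\leq b<\eps$. Conversely, for $\eta\in X$ and an integer $b\geq0$,
the number $\eps(\eta+b)$ lies in $X$ exactly when $\eta'<\eps-b$. Accordingly,
for $\delta$ in $\Delta=\{0,1,\dots,\lfloor\eps\rfloor\}^n\times\{0\}$, let
\[
  Y^\delta=\{z\in Y:z_j'<\eps-\delta_j\text{ for }1\leq j\leq n\},\qquad
  \phi_\delta(z)=\eps(z+\delta).
\]
Then $\phi_\delta$ maps $Y^\delta$ injectively to $Y$, and we have the disjoint
union
\begin{equation}
  Y_{N+1}=\bigsqcup_{\delta\in\Delta}\phi_\delta(Y^\delta\cap Y_N).
  \label{eq:selfsim}
\end{equation}

\emph{Step 2: a finite algebra of sets.} Let $\mathcal A$ consist of the forms
$A_1,A_2$ from all conditions \eqref{eq:mixed}, together with the coordinate
functions. Since $z'$ is bounded on $Y$, we can choose $H\geq\eps$ with
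\[
  |\gamma|,\ |\gamma'|,\ |A(\delta)|,\ |A(z)'|\ \leq H
\]
for all $\gamma$ in \eqref{eq:mixed} and all $A\in\mathcal A$, $\delta\in\Delta$,
$z\in Y$. For $A\in\mathcal A$, consider the sets
\begin{align}
  &\{z\in Y:A(z)\succ\alpha\}, &&\alpha\in\R,\quad|\alpha|\leq2H,\label{eq:type1}\\
  &\{z\in Y:A(z)'\succ\beta\}, &&\beta\in R,\quad|\beta'|\leq2H.\label{eq:type2}
\end{align}
There are only finitely many such sets. For \eqref{eq:type1}, note that
$A(Y)\cap[-2H,2H]$ is finite, because its elements lie in $R$ and have bounded
conjugates. The set \eqref{eq:type1} depends only on the position of $\alpha$
relative to these finitely many numbers. The set \eqref{eq:type2} is empty or all
of $Y$ unless $|\beta|\leq H$, and this leaves finitely many $\beta$. Hence the
sets \eqref{eq:type1} and \eqref{eq:type2} generate a finite Boolean algebra
$\mathcal B$ of subsets of $Y$.

Each condition \eqref{eq:mixed} defines a member of $\mathcal B$. Indeed,
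$|A_2(z)'+\gamma|\leq2H$, so the condition holds if $A_1(z)>2H$ and fails if
$A_1(z)<-2H$. Otherwise $A_1(z)$ equals one of finitely many $\alpha\in R$ with
$|\alpha|\leq2H$ and $|\alpha'|\leq H$. The set where $A_1(z)=\alpha$ belongs to
$\mathcal B$. On it, the condition reads $A_2(z)'\succ-\alpha-\gamma$, which is of
type \eqref{eq:type2}.

Each $Y^\delta$ belongs to $\mathcal B$, because
$|(\eps-\delta_j)'|\leq\eps\leq H$. We claim that, moreover,
\begin{equation}
  \{z\in Y^\delta:\phi_\delta(z)\in E\}\in\mathcal B
  \qquad\text{for all }E\in\mathcal B.
  \label{eq:stable}
\end{equation}
It is enough to check this for the generators of $\mathcal B$. We have
\begin{align*}
  A(\phi_\delta(z))\succ\alpha&\iff A(z)\succ\alpha_1,
    &\alpha_1&=\alpha/\eps-A(\delta),\\
  A(\phi_\delta(z))'\succ\beta&\iff A(z)'\succ\beta_1,
    &\beta_1&=\eps\beta-A(\delta)'.
\end{align*}
Here $\beta_1\in R$ and $\beta_1'=\beta'/\eps-A(\delta)$. Since $\eps>2$, both
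$|\alpha_1|$ and $|\beta_1'|$ are at most $2H/\eps+H\leq2H$. This proves
\eqref{eq:stable}.

\medskip
\emph{Step 3: the recurrence.} Let $V$ be the space of functions $Y\to K$ which,
on each atom of $\mathcal B$, agree with a polynomial over $K$ in $(z,z')$ of
degree at most $D$. This is a finite-dimensional vector space over $K$, and
$F\in V$ by Step~2. For $G\in V$ define
\[
  (\mathcal LG)(z)=\sum_{\substack{\delta\in\Delta\\ z\in Y^\delta}}
  G(\phi_\delta(z)).
\]
The pair $(\phi_\delta(z),\phi_\delta(z)')$ is an affine function over $K$ of
$(z,z')$. Together with \eqref{eq:stable}, this shows that $\mathcal L$ maps $V$
to itself. By \eqref{eq:selfsim}, if $G$ has finite support in every $Y_N$, then
so does $\mathcal LG$, and the sum of $G$ over $Y_{N+1}$ equals the sum of
$\mathcal LG$ over $Y_N$. Therefore
\[
  c_N=\sum_{z\in Y_0}(\mathcal L^NF)(z).
\]
By the Cayley--Hamilton theorem, the numbers $c_N\in K$ satisfy the linear
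recurrence given by the characteristic polynomial of $\mathcal L$ on $V$. That
polynomial has coefficients in $K$, and the theorem follows.
\end{proof}

\section{Evaluating lattice sums}\label{sec:eval}

We begin by trading trigonometric denominators for additional variables.

\begin{lemma}\label{lem:reduce}
It suffices to prove Theorem~\ref{thm:main}, for all $n$, when $f=g/h$ has
denominator $h=1$.
\end{lemma}

\begin{proof}
The expansion $\pi^2/\sin^2(\pi u)=\sum_{y\in\Z}(u+y)^{-2}$ gives
\[
  \frac1{\sin\pi u}=\frac{\sin\pi u}{\pi^2}\psum_{y\in\Z}\frac1{(u+y)^2},\qquad
  \frac1{\cos\pi u}=\frac{4\cos\pi u}{\pi^2}
  \psum_{y\in\Z}\frac{\sin^2(\pi y/2)}{(2u+y)^2}.
\]
Each identity holds for all real $u$ at which its left-hand side is finite. At
the remaining $u$ the right-hand side is zero, in agreement with our convention
of omitting such terms.

Apply the appropriate identity, with $u=\lambda(x)$, to one factor of $h$. This
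turns \eqref{eq:main} into $\pi^{-2}$ times a series of the same kind over
$(x,y)\in\Z^{n+1}$, with $k+2$ linear forms and one factor fewer in $h$. For fixed
$x$, all the new terms have the same sign, so absolute convergence is preserved.
The lemma follows by induction on the number of factors of $h$.
\end{proof}

Given $K$-forms $\ell_1,\dots,\ell_k$ and an integer $M\geq1$, our damping factor
is
\begin{equation}
  \chi_T(x)=\prod_{j=1}^k\bigl(1-\kappa(T\ell_j(x))\bigr)
  \prod_{q=1}^n\kappa(x_q/T)^M .
  \label{eq:chi}
\end{equation}
It satisfies $0\leq\chi_T\leq1$. If no $\ell_j(x)$ vanishes, then $\chi_T(x)\to1$
as $T\to\infty$. The next statement holds whether or not the undamped series
converges.

\begin{proposition}\label{prop:damped}
Let $\lambda$ be a $K$-form, and let $a_1,\dots,a_n$ be integers with
$0\leq a_q\leq2M-2$. For every $T>0$, the series
\[
  J(T)=\psum_{x\in\Z^n}
  \frac{\prod_{q=1}^n(2\pi ix_q)^{a_q}}{\prod_{j=1}^k2\pi i\ell_j(x)}\,
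  e(\lambda(x))\,\chi_T(x)
\]
converges absolutely. Moreover, $\sum_{N\geq0}J(\eps^N)t^N\in K(t)$.
\end{proposition}

\begin{proof}
Write $\lambda(x)=\sum_q\lambda_qx_q$ and $\ell_j(x)=\sum_q\ell_{jq}x_q$. For
$v\in\R^k$, put $\theta_q(v)=\lambda_q-\sum_j\ell_{jq}v_j$. We apply \eqref{eq:w}
with $u=\ell_j(x)$ for each $j$. The term of $J(T)$ indexed by $x$ becomes
\[
  \int_{\R^k}\prod_{j=1}^kw(v_j/T)
  \prod_{q=1}^n(2\pi ix_q)^{a_q}\kappa(x_q/T)^Me(x_q\theta_q(v))\,dv .
\]
By the second case of \eqref{eq:w}, this integral is zero for the omitted $x$, so
we may sum over all of $\Z^n$. For fixed $T$, the integrand is supported in
$[-T,T]^k$ and is $O\bigl(\prod_q(1+x_q^2)^{-1}\bigr)$. Thus the series converges
absolutely and may be summed under the integral sign. From \eqref{eq:poisson} and
\eqref{eq:WG} we obtain
\begin{equation}
  J(T)=\sum_{y\in\Z^n}\Psi(y,T,1/T),
  \label{eq:dual}
\end{equation}
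where
\[
  \Psi(y,T,S)=\int_{\R^k}\prod_{j=1}^kW(v_j,T,S)
  \prod_{q=1}^nG_{a_q}(y_q+\theta_q(v),T,S)\,dv .
\]
For $S=1/T$, the integrand vanishes unless $|v_j|\leq T$ and
$|y_q+\theta_q(v)|\leq M/T$ for all $j$ and $q$. Hence the sum \eqref{eq:dual} is
finite.

As a function of $(v,y,T,S)$, the integrand is piecewise polynomial over $K$, and
it has bounded support in $v$ for fixed $(y,T,S)$. By Lemma~\ref{lem:int}, $\Psi$
is piecewise polynomial over $K$. It remains to apply Theorem~\ref{thm:rec} to
\eqref{eq:dual}.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce} we may assume $h=1$. Then $f$ is a finite linear
combination, with coefficients in $K(i)$, of exponentials $e(\lambda(x))$ with
$K$-forms $\lambda$. Choose $M$ with $2M-2\geq d$. Let $\Sigma$ be the value of
the series \eqref{eq:main}, and let
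\[
  \Sigma_N=\psum_{x\in\Z^n}
  \frac{P(x)f(x)}{\ell_1(x)\cdots\ell_k(x)}\,\chi_{\eps^N}(x).
\]
Since \eqref{eq:main} converges absolutely, dominated convergence shows that
$\Sigma_N\to\Sigma$ as $N\to\infty$.

Expand $P$ into monomials and $f$ into exponentials. This writes
$\pi^{d-k}\Sigma_N$ as a finite linear combination of numbers $J(\eps^N)$ as in
Proposition~\ref{prop:damped}. The coefficients lie in $K(i)$ and do not depend
on $N$. Consequently,
\[
  Q(t)=\pi^{d-k}(1-t)\sum_{N\geq0}\Sigma_Nt^N
\]
is a rational function with coefficients in $K(i)$. By Abel's theorem, $Q(t)$
tends to $\pi^{d-k}\Sigma$ as $t\to1$ from below. So $Q$ has no pole at $1$, and
$\pi^{d-k}\Sigma=Q(1)\in K(i)$. This number is real, and therefore lies in $K$.
\end{proof}

To pass to sums modulo units we insert a weight which telescopes along each
orbit. A rational weight serves this purpose in Sczech's treatment of partial
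zeta values \cite{sczech}. We use a trigonometric one, which is uniformly
summable over the orbits.

\begin{proof}[Proof of Theorem~\ref{thm:witten}]
The assertion on root systems is Lemma~\ref{lem:conv:roots}. Let
\[
  \omega(u)=\kappa(u)-\kappa(\eps u)
  =\frac{\sin^2(\pi u)-\eps^{-2}\sin^2(\pi\eps u)}{\pi^2u^2}.
\]
For every real $u\neq0$,
\[
  \sum_{m\in\Z}\omega(\eps^mu)=1,\qquad
  \sum_{m\in\Z}|\omega(\eps^mu)|\leq
  \int_0^\infty\Bigl|\frac{d\kappa}{dv}\Bigr|\,dv<\infty .
\]
The summand of \eqref{eq:witten} is invariant under $U$, and $U$ acts freely on
the vectors with $\ell_1(x)\neq0$. Summing orbit by orbit, we conclude that
\[
  \psum_{x\in\OO^r}
  \frac{\omega(\ell_1(x))}{\prod_j\bigl(\ell_j(x)\,\ell_j(x)'\bigr)^{s_j}}
\]
converges absolutely and has the same value as \eqref{eq:witten}. Identify
$\OO^r$ with $\Z^{2r}$ by means of a basis. Then $\ell_j(x)$ and $\ell_j(x)'$ are
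$K$-forms. The last series is $\pi^{-2}$ times a series \eqref{eq:main} with
$2s+2$ forms and $d=0$, so its value lies in $\pi^{2s}K$.
\end{proof}

\begin{remark}
The proofs are effective. The construction in Section~\ref{sec:rec} gives an
explicit bound for $\dim V$, and hence for the order of the recurrence. Each term
of the sequence is a finite sum \eqref{eq:dual}, computable exactly in $K$. A
recurrence sequence of order at most $m$ is determined by its first $2m$ terms.
Thus $Q(t)$, and with it the exact value of the series, can be found in finitely
many steps.
\end{remark}

\section{Conclusion}\label{sec:concl}

Lerch's evaluations and those of Euler, Mordell and Witten are instances of one
fact: an absolutely convergent lattice sum built from linear forms over a real
quadratic field is an element of that field times a power of $\pi$. Three
questions remain open.

The first concerns conjugation. Suppose that $f=1$, that we replace $P$ and the
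$\ell_j$ by their conjugates, and that both series converge absolutely. Are the
two algebraic factors conjugate? Such a law would explain the rational factor in
the first identity of \eqref{eq:two}, and it would be the counterpart of the
second assertion of \cite[Theorem~1.1]{straub}. Our damping factor depends on the
real embedding of $K$ and does not show this.

The second concerns real fields of higher degree. It includes the rest of
Straub's question, for instance the series
$\sum\cot(\pi m\sqrt2)\cot(\pi m\sqrt3)/m^4$. Formula \eqref{eq:dual} holds over
any real field. The finiteness in Step~2 of Theorem~\ref{thm:rec}, however, uses
that $\eps$ expands one embedding of $K$, contracts a second, and that there is
no third. The same boundary appears in logic, where Presburger arithmetic with
multiplication by an algebraic irrationality is decidable exactly in the
quadratic case \cite{hieronymi,hnp}. We expect Theorem~\ref{thm:main} to be false
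for every real field of degree at least three, but we have no proof.

The third is practical. The space $V$ is very large even in small examples. It
would be useful to have an efficient algorithm, or a residue formula, comparable
to those of \cite{gs,szenes} for rational forms.

\end{document}
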